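\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Wo}{W^{1,2}_0}
\numberwithin{equation}{section}

\title{Sharp spectral stability estimates for elliptic operators with measurable coefficients on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider symmetric elliptic operators and systems with measurable coefficients and ellipticity constant $\theta$, subject to Dirichlet conditions on an arbitrary bounded open set in $\R^N$. We prove that the relative loss of energy caused by passing to an arbitrary open subset is at most $9\theta$ times the power $1/\theta$ of the corresponding loss for the Laplacian. The exponent is sharp in every dimension $N\ge2$. Stability estimates for resolvents, eigenvalues and eigenfunctions follow, with no assumption on the boundaries. As an application, we show that $1/\theta$ is the optimal exponent for estimates via the Lebesgue measure near convex or smooth domains. We also obtain explicit rates for all H\"older boundaries, which are optimal in the plane and, for the Laplacian, in every dimension.
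\end{abstract}

\noindent
{\bf Keywords:} elliptic equations, measurable coefficients, spectral stability, domain perturbation, Hardy inequality.

\vspace{6pt}
\noindent
{\bf 2020 Mathematics Subject Classification:} 35J25, 35P15, 47A75.

\section{Introduction}

Let $\Omega$ be a bounded open set in $\R^N$, $N\ge 2$, and let $L$ be the Dirichlet realization on $\Omega$ of
\begin{equation}\label{op}
-\sum_{i,j=1}^N\frac{\partial}{\partial x_i}\Big(A_{ij}(x)\frac{\partial u}{\partial x_j}\Big).
\end{equation}
The real symmetric matrix $A=(A_{ij})$ is only assumed to be measurable on $\R^N$ and to satisfy
\begin{equation}\label{ell}
\theta^{-1}|\xi|^2\le A(x)\xi\cdot\xi\le\theta|\xi|^2
\end{equation}
for some $\theta\ge1$. We ask by how much the resolvent, the eigenvalues $\lambda_n[\Omega]$ and the eigenfunctions can change when $\Omega$ is replaced by another open set $\tilde\Omega$.

For uniform classes of Lipschitz domains whose eigenfunctions have gradients in $L^{q_0}$, Burenkov and Lamberti \cite{bula} proved that
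\begin{equation}\label{old}
|\lambda_n[\Omega]-\lambda_n[\tilde\Omega]|\le c_n|\Omega\vartriangle\tilde\Omega|^{1-\frac{2}{q_0}} .
\end{equation}
Resolvents and eigenfunctions were treated in \cite{babula} and by Barbatis and Lamberti \cite{bala}. The latter paper obtains the exponent $\frac12-\frac1{q_0}$, and also deals with the Laplacian on a domain having one outward cusp of order close to~$1$.

For measurable coefficients these results depend on the theorem of Meyers \cite{me}, which provides some $q_0>2$. In the plane, Astala's theorem shows that the interior threshold for $q_0$ is $2\theta/(\theta-1)$, see \cite{as,ln}. The same value is conjectured for $N\ge3$, cf.\ \cite{is}, but to our knowledge this is open. So the best exponent in (\ref{old}) was not known for $N\geq 3$, even for convex $\Omega$.

Less is known beyond Lipschitz boundaries. The estimates for continuous boundaries in \cite{bulahigh} require Lipschitz coefficients, and those for Reifenberg flat domains in \cite{lms} concern the Laplacian. Davies \cite{da} allows measurable coefficients but assumes the Hardy inequality, which can fail in H\"older domains when $N\ge3$. For arbitrary open sets, it is known that convergence of the solutions does not depend on the operator (see \cite{bubu,dmm}), but we know of no quantitative form of this fact.

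In this paper we prove such a form, with the optimal exponent. Let $T_A(\Omega,f)=\int_\Omega fu\,dx$ be the energy of the solution of $Lu=f$, and let $T_I$ be the same quantity for the Laplacian. Our main result, Theorem~\ref{main}, states that for \emph{all} bounded open sets $\Omega'\subset\Omega$ and all non-zero $f\in L^2(\Omega)$,
\begin{equation}\label{mainintro}
\frac{T_A(\Omega,f)-T_A(\Omega',f)}{T_I(\Omega,|f|)}\le 9\theta\left(\frac{T_I(\Omega,|f|)-T_I(\Omega',|f|)}{T_I(\Omega,|f|)}\right)^{1/\theta}.
\end{equation}
The inequality has the form of Astala's area distortion theorem, but it holds in all dimensions with the same constant. The operator $L$ may be a system, and the Laplacian may be replaced by any scalar operator. Thus a rate of convergence for the resolvent of the Laplacian under inner approximation gives a rate for every operator (\ref{op}), and conversely.

We apply this principle in three situations. First, if $\Omega$ is convex or of class $C^{1,1}$, then for $k>N+1$
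\begin{equation}\label{measintro}
\sum_{n=1}^\infty\big|\lambda_n[\Omega]^{-k}-\lambda_n[\tilde\Omega]^{-k}\big|\le c\,|\Omega\vartriangle\tilde\Omega|^{1/\theta}.
\end{equation}
The set $\tilde\Omega$ needs only a density condition on its complement, and no condition at all if $\tilde\Omega\supset\Omega$ (Theorem~\ref{smooth}). The exponent is sharp, and it is the one that $q_0=2\theta/(\theta-1)$ would give in (\ref{old}). The eigenfunctions are estimated in $W^{1,2}$ with the sharp exponent $1/(2\theta)$.

Second, for boundaries given by continuous graphs $g,\tilde g$, the resolvents differ in norm by at most $c\|g-\tilde g\|_\infty^{1/\theta}$. The constant does not depend on any modulus of continuity, and the exponent is sharp (Theorem~\ref{cont}).

Third, for graphs of class $C^{0,\gamma}$, $0<\gamma\le1$, which include inward and outward power cusps of every order, (\ref{measintro}) holds with the exponent
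\[
\frac{\gamma}{\theta(\gamma+1)}\quad\mbox{if }N=2,\qquad\qquad \frac{\gamma}{\gamma+2\theta}\quad\mbox{if }N\ge3
\]
(Theorem~\ref{holder}). The first is optimal for every $\theta$ and the second is optimal for $\theta=1$. We do not claim that the second is optimal for $\theta>1$. Our method does not cover Neumann conditions, and it does not decide the interior Meyers exponent, although it gives the conjectured integrability for $u/\dist(\cdot,\partial\Omega)$ (Theorem~\ref{meyers}).

The proof of (\ref{main\string intro}) makes no use of domain transformations or of regularity theory. Let $w$ and $w'$ solve the Poisson problem for the Laplacian in $\Omega$ and $\Omega'$. Both $w$ and $w-w'$ are superharmonic in $\Omega$, so the quotient $h=(w-w')/w$ generates a Hardy inequality with constant $1/4$, whatever the two sets are. This is the supersolution construction of Devyver, Fraas and Pinchover \cite{dfp}. We insert a truncation of $h^{1/(2\theta)}$ as a weight in Agmon's identity \cite{ag} for $L$, as Davies \cite{da} did with powers of the distance function. A second weight, a power of $|u|/w$, controls the remaining term. That computation is akin to the $L^p$-dissipativity criteria of \cite{cm}. The passage from the energy to the eigenvalues follows an idea of Bucur \cite{bu}.

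The paper is organized as follows. Section~\ref{sec2} fixes the notation. In Section~\ref{sec3} we prove (\ref{mainintro}) and the general stability estimates. Section~\ref{sec4} contains the applications and the examples which show that the exponents are sharp.

\section{Elliptic operators and vicinity of open sets}\label{sec2}

All open sets on which we pose boundary value problems lie in a fixed ball $U$. Functions are real, and elements of $\Wo(\Omega)$ are extended by zero. We use three standard facts without comment:
\begin{itemize}
\item if $\varphi\in W^{1,2}(\R^N)$ and $|\varphi|\le|\psi|$ for some $\psi\in\Wo(\Omega)$, then $\varphi\in\Wo(\Omega)$;
\item a Lipschitz function vanishing outside $\Omega$ belongs to $\Wo(\Omega)$;
\item the minimum of non-negative functions in $\Wo(\Omega)$ and $\Wo(\tilde\Omega)$ belongs to $\Wo(\Omega\cap\tilde\Omega)$.
\end{itemize}

Let $B$ be a bounded, measurable, symmetric and uniformly positive definite $N\times N$ matrix function on $\R^N$. Let $m\in\N$. For $\xi\in\R^{m\times N}$ with rows $\xi^j$ we set $|\xi|_B^2=\sum_jB\xi^j\cdot\xi^j$, and we use the same notation for a single row. Let $|\xi|_A^2$ be a quadratic form on $\R^{m\times N}$ with measurable coefficients such that
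\begin{equation}\label{comp}
\theta^{-1}|\xi|_B^2\le|\xi|_A^2\le\theta|\xi|_B^2 .
\end{equation}
The operator (\ref{op}) corresponds to $m=1$ and $B=I$.

We set $Q_A(u)=\int|\nabla u|_A^2\,dx$ and denote by $Q_A(u,\varphi)$ the associated bilinear form. For $f\in L^2(U)^m$, let $u=R_A[\Omega]f$ be the element of $\Wo(\Omega)^m$ such that $Q_A(u,\varphi)=\int f\cdot\varphi\,dx$ for all $\varphi\in\Wo(\Omega)^m$. The operator $R_A[\Omega]$ is compact, self-adjoint and non-negative on $L^2(U)^m$. Its positive eigenvalues are the numbers $\lambda_n[\Omega]^{-1}$, and $\psi_n[\Omega]$ are corresponding orthonormal eigenfunctions. The energy is
\begin{equation}\label{energy}
T_A(\Omega,f)=\int f\cdot u\,dx=\max_{\varphi\in\Wo(\Omega)^m}\Big\{2\int f\cdot\varphi\,dx-Q_A(\varphi)\Big\}.
\end{equation}
If $\Omega'\subset\Omega$, then $u'=R_A[\Omega']f$ is the $Q_A$-orthogonal projection of $u$ onto $\Wo(\Omega')^m$. Hence
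\begin{equation}\label{proj}
T_A(\Omega,f)-T_A(\Omega',f)=Q_A(u-u')=\min_{\varphi\in\Wo(\Omega')^m}Q_A(u-\varphi).
\end{equation}
The scalar objects $Q_B$, $R_B$, $T_B$ are defined in the same way. For any scalar operator the weak maximum principle gives
\begin{equation}\label{maxp}
0\le R[\Omega']F\le R[\Omega]F\qquad\mbox{if }F\ge0\mbox{ and }\Omega'\subset\Omega .
\end{equation}
For the operator (\ref{op}) we also recall that
\begin{equation}\label{std}
\lambda_n\ge c^{-1}n^{2/N},\qquad\|\psi_n\|_\infty\le c\lambda_n^{N/4},\qquad\|R_A[\Omega]1\|_\infty\le c,
\end{equation}
where $c$ depends only on $N$, $\theta$ and $U$; see \cite{dabook} and \cite[Chapter~8]{gt}.

\begin{definition}\label{vic}
Let $m=1$ and write $T_A(\Omega)=T_A(\Omega,1)$. For any two open sets we put
\[
\delta_A(\Omega,\tilde\Omega)=T_A(\Omega)+T_A(\tilde\Omega)-2T_A(\Omega\cap\tilde\Omega).
\]
\end{definition}

\begin{remark}{\rm
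With Lebesgue measure in place of $T_A$ this expression is $|\Omega\vartriangle\tilde\Omega|$. If $w=R_A[\Omega]1$ and $\tilde w=R_A[\tilde\Omega]1$, then (\ref{proj}) with $\varphi=\min\{w,\tilde w\}$ and the triangle inequality give $\delta_A\le Q_A(w-\tilde w)\le2\delta_A$. So $\delta_I$ is equivalent to the squared $W^{1,2}$ distance of the two torsion functions.}
\end{remark}

\section{Stability estimates}\label{sec3}

We begin with versions of Agmon's identity and of the Hardy inequality.

\begin{lemma}\label{agmon}
Let $u=R_A[\Omega]f$. Let $\omega\in W^{1,2}_{loc}(\R^N)$ be bounded and non-negative, with $|u||\nabla\omega|\in L^2$. Then $\omega u\in\Wo(\Omega)^m$ and
\begin{equation}\label{ag}
\theta^{-1}Q_B(\omega|u|)\le Q_A(\omega u)\le\int\omega^2|f||u|\,dx+\theta\int|u|^2|\nabla\omega|_B^2\,dx .
\end{equation}
\end{lemma}
{\em Proof.} By the product rule, $\omega u$ and $\omega^2u$ belong to $W^{1,2}(\R^N)^m$. They are dominated by a multiple of $|u|$, so they belong to $\Wo(\Omega)^m$. Expanding the square gives
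\[
Q_A(\omega u)=Q_A(u,\omega^2u)+\int|u\otimes\nabla\omega|_A^2\,dx .
\]
We now use the equation for $u$, condition (\ref{comp}), and the inequality $|\nabla|\omega u||_B\le|\nabla(\omega u)|_B$. \hfill$\Box$

\begin{lemma}\label{hardy}
Let $z_0\in\Wo(\Omega)$ and $F\in L^2(U)$ be non-negative. Assume that $Q_B(z_0,\varphi)\ge\int F\varphi\,dx$ for all non-negative $\varphi\in\Wo(\Omega)$. Let $z=z_0+\epsilon$ with $\epsilon>0$. Then for all $\psi\in\Wo(\Omega)$,
\begin{equation}\label{ha}
\int|\nabla\psi-\psi\nabla\log z|_B^2\,dx+\int\frac{F\psi^2}{z}\,dx\le Q_B(\psi).
\end{equation}
In particular $\psi\nabla\log z\in L^2$.
\end{lemma}
{\em Proof.} For $\psi\in C_c^\infty(\Omega)$ we integrate the identity
\[
|\nabla\psi-\psi\nabla\log z|_B^2=|\nabla\psi|_B^2-B\nabla z\cdot\nabla(\psi^2/z)
\]
and use the hypothesis with $\varphi=\psi^2/z$. The general case follows by density and Fatou's lemma. \hfill$\Box$\\

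In the next two lemmas we fix open sets $\Omega'\subset\Omega$, a function $f\in L^2(U)^m$, a scalar function $F\in L^2(U)$ with $F\ge|f|$, and $\epsilon>0$. We set
\[
u=R_A[\Omega]f,\qquad w=R_B[\Omega]F,\qquad w'=R_B[\Omega']F,\qquad v=w-w',
\]
\[
z=w+\epsilon,\qquad h=\frac{v+\epsilon}{z},\qquad G=\frac{|u|}{z},\qquad d\mu=Fz\,dx\ \mbox{ on }\Omega .
\]
By (\ref{maxp}) we have $0\le v\le w$, hence $0<h\le1$.

\begin{lemma}\label{cut}
There holds
\[
T_A(\Omega,f)-T_A(\Omega',f)\le(1+e^2)\int Gh^{1/\theta}\,d\mu .
\]
\end{lemma}
{\em Proof.} {\it Step 1.} We show that $v$ is a supersolution in the whole of $\Omega$. Let $0\le\varphi\in\Wo(\Omega)$ and $t>0$. The function $\min\{\varphi,w'/t\}$ belongs to $\Wo(\Omega')$, so
\[
\int_{\{t\varphi<w'\}}B\nabla w'\cdot\nabla\varphi\,dx\le Q_B\big(w',\min\{\varphi,w'/t\}\big)\le\int F\varphi\,dx=Q_B(w,\varphi).
\]
We let $t\to0$. Since $\nabla w'=0$ a.e.\ on $\{w'=0\}$, we get $Q_B(w',\varphi)\le Q_B(w,\varphi)$, that is, $Q_B(v,\varphi)\ge0$.

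Thus Lemma~\ref{hardy} applies to $v$ (with zero right-hand side) and to $w$. Write
\[
\psi\nabla\log h=\big(\nabla\psi-\psi\nabla\log z\big)-\big(\nabla\psi-\psi\nabla\log(v+\epsilon)\big).
\]
The triangle inequality gives $\int\psi^2|\nabla\log h|_B^2\,dx\le4Q_B(\psi)$. In terms of $\sigma=h^{1/(2\theta)}$ this reads
\begin{equation}\label{hs}
\theta\int\psi^2|\nabla\log\sigma|_B^2\,dx\le\theta^{-1}Q_B(\psi),\qquad\psi\in\Wo(\Omega).
\end{equation}

{\it Step 2.} Let $J=\int Gh^{1/\theta}d\mu=\int F|u|\sigma^2dx$ and $\omega=\min\{\sigma,e^{-1}\}$. By (\ref{hs}) with $\psi=|u|$, the weight $\omega$ is admissible in Lemma~\ref{agmon}. Combining (\ref{hs}) for $\psi=\omega|u|$ with (\ref{ag}) we obtain
\[
\theta\int\omega^2|u|^2|\nabla\log\sigma|_B^2\,dx\le J+\theta\int_{\{\sigma<e^{-1}\}}\omega^2|u|^2|\nabla\log\sigma|_B^2\,dx .
\]
The last integral is finite and can be subtracted from both sides. Hence
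\begin{equation}\label{left}
\theta\int_{\{\sigma\ge e^{-1}\}}|u|^2|\nabla\log\sigma|_B^2\,dx\le e^2J .
\end{equation}

{\it Step 3.} Let $\chi=(1+\log\sigma)_+$. Then $0\le\chi\le\sigma$, and $\nabla\chi=0$ a.e.\ on $\{\sigma\le e^{-1}\}$. Lemma~\ref{agmon} for the weight $\chi$, together with (\ref{left}), gives $Q_A(\chi u)\le(1+e^2)J$.

By (\ref{proj}) it remains to check that $(1-\chi)u\in\Wo(\Omega')^m$. We have
\[
0\le1-\chi\le\log\frac1\sigma=\frac1{2\theta}\log\Big(1+\frac{w'}{v+\epsilon}\Big)\le\frac{w'}{\epsilon}.
\]
So multiplication by $1-\chi$ maps $C_c^\infty(\Omega)$ into $\Wo(\Omega')$. By (\ref{hs}) it is continuous on $\Wo(\Omega)$, and the claim follows. \hfill$\Box$

\begin{lemma}\label{lp}
Let $\theta>1$ and $p=2\theta/(\theta-1)$. Then $\|G\|_{L^p(\mu)}\le\theta\,\mu(\Omega)^{1/p}$.
\end{lemma}
{\em Proof.} For $q>2$ and $0<a<1<b$ let
\begin{equation}\label{om}
\omega=\big(\min\{\max\{G,a\},b\}\big)^{\frac{q-2}{2}}.
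\end{equation}
By Lemma~\ref{hardy}, $z\nabla G=\nabla|u|-|u|\nabla\log z$ belongs to $L^2$. Since $|u|=zG$ and $\nabla\omega=0$ a.e.\ outside $\{a<G<b\}$, the weight $\omega$ is admissible in Lemma~\ref{agmon}. On $\{a<G<b\}$ we have $G\nabla\omega=(1-\frac2q)\nabla(G\omega)$. Moreover, for $\psi=\omega|u|$ we have $z\nabla(G\omega)=\nabla\psi-\psi\nabla\log z$. Hence (\ref{ha}) gives
\begin{equation}\label{key}
\int|u|^2|\nabla\omega|_B^2\,dx\le\Big(1-\frac2q\Big)^2\Big(Q_B(\omega|u|)-\int G^2\omega^2\,d\mu\Big).
\end{equation}
Now take $q=p$, so that $1-2/q=1/\theta$, and insert (\ref{key}) in (\ref{ag}). The terms containing $Q_B(\omega|u|)$ cancel, and we are left with
\[
\int G^2\omega^2\,d\mu\le\theta\int G\omega^2\,d\mu .
\]
We let $a\to0$ and write $G_b=\min\{G,b\}$. The integral $X=\int G^2G_b^{p-2}d\mu$ is finite by (\ref{ha}). Since $GG_b^{p-2}\le(G^2G_b^{p-2})^{1-1/p}$, H\"older's inequality gives $X\le\theta X^{1-1/p}\mu(\Omega)^{1/p}$. Thus $X\le\theta^p\mu(\Omega)$, and we conclude by letting $b\to\infty$. \hfill$\Box$

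\begin{theorem}\label{main} {\bf (comparison of energies)}
Assume (\ref{comp}). Then for all bounded open sets $\Omega'\subset\Omega$ and all $f\in L^2(U)^m$,
\begin{equation}\label{maineq}
T_A(\Omega,f)-T_A(\Omega',f)\le9\theta\,\big[T_B(\Omega,|f|)-T_B(\Omega',|f|)\big]^{\frac1\theta}\,T_B(\Omega,|f|)^{1-\frac1\theta}.
\end{equation}
\end{theorem}
{\em Proof.} We may assume that $\theta>1$, since the case $\theta=1$ follows by letting $\theta\downarrow1$. Take $F=|f|$ and note that $\frac1\theta+\frac2p=1$. By H\"older's inequality and Lemma~\ref{lp},
\[
\int Gh^{1/\theta}d\mu\le\Big(\int h\,d\mu\Big)^{\frac1\theta}\|G\|_{L^p(\mu)}\,\mu(\Omega)^{\frac1p}\le\theta\Big(\int h\,d\mu\Big)^{\frac1\theta}\mu(\Omega)^{1-\frac1\theta}.
\]
As $\epsilon\to0$,
\[
\int h\,d\mu=\int_\Omega F(v+\epsilon)\,dx\to T_B(\Omega,F)-T_B(\Omega',F),\qquad \mu(\Omega)\to T_B(\Omega,F).
\]
The result follows from Lemma~\ref{cut}, because $1+e^2<9$. \hfill$\Box$

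\begin{theorem}\label{res} {\bf (stability of resolvents)}
Assume (\ref{comp}).

{\rm (i)} For all open sets $\Omega'\subset\Omega$ we have, in the operator norm,
\[
\|R_A[\Omega]-R_A[\Omega']\|\le9\theta\,\|R_B[\Omega]-R_B[\Omega']\|^{\frac1\theta}\,\|R_B[\Omega]\|^{1-\frac1\theta}.
\]

{\rm (ii)} Let $m=1$. For all open sets $\Omega,\tilde\Omega$,
\begin{equation}\label{dd}
\delta_A(\Omega,\tilde\Omega)\le9\theta\,\delta_B(\Omega,\tilde\Omega)^{\frac1\theta}\,\big(T_B(\Omega)+T_B(\tilde\Omega)\big)^{1-\frac1\theta},
\end{equation}
and the same holds with $A$ and $B$ interchanged. Moreover, for bounded $f$,
\begin{equation}\label{sol}
Q_A\big(R_A[\Omega]f-R_A[\tilde\Omega]f\big)\le2\|f\|_\infty^2\,\delta_A(\Omega,\tilde\Omega).
\end{equation}
\end{theorem}
{\em Proof.} By (\ref{proj}), $R_A[\Omega]-R_A[\Omega']$ is a non-negative operator whose quadratic form is the left-hand side of (\ref{maineq}). This gives (i).

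For (ii) let $\Omega'=\Omega\cap\tilde\Omega$. Estimate (\ref{dd}) follows by applying (\ref{maineq}) with $f=1$ to the pairs $\Omega'\subset\Omega$ and $\Omega'\subset\tilde\Omega$, and then using H\"older's inequality. For $m=1$ condition (\ref{comp}) is symmetric in $A$ and $B$. Finally, $R_A[\Omega]-R_A[\Omega']$ preserves positivity by (\ref{maxp}), so
\begin{equation}\label{pos}
T_A(\Omega,f)-T_A(\Omega',f)\le\|f\|_\infty^2\big(T_A(\Omega)-T_A(\Omega')\big).
\end{equation}
The same holds for $\tilde\Omega$, and (\ref{sol}) follows from (\ref{proj}). \hfill$\Box$\\

From now on $B=I$, and $m=1$ unless otherwise stated. The open sets $\Omega$ and $\tilde\Omega$ are non-empty.

\begin{theorem}\label{eig} {\bf (stability of eigenvalues)}
Let $k\in\N$, $k>N+1$. There exist $c,c'>0$ depending only on $N,\theta,k,U$ such that for all open sets $\Omega,\tilde\Omega\subset U$,
\begin{equation}\label{eigeq}
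\sum_{n=1}^\infty\big|\lambda_n[\Omega]^{-k}-\lambda_n[\tilde\Omega]^{-k}\big|\le c\,\delta_A(\Omega,\tilde\Omega)\le c'\,\delta_I(\Omega,\tilde\Omega)^{1/\theta}.
\end{equation}
\end{theorem}
{\em Proof.} Let $\Omega'=\Omega\cap\tilde\Omega$, $R=R_A[\Omega]$ and $R'=R_A[\Omega']$, and let $\lambda_n,\psi_n$ refer to $\Omega$. (If $\Omega'$ is empty, we put $R'=0$ and $\lambda_n[\Omega']=\infty$.) By Jensen's inequality and the convexity of $t^k$,
\[
{\rm tr}\,(R')^k\ge\sum_n\langle R'\psi_n,\psi_n\rangle^k\ge\sum_n\Big(\lambda_n^{-k}-k\lambda_n^{1-k}\langle(R-R')\psi_n,\psi_n\rangle\Big).
\]
Since $\lambda_n[\Omega']\ge\lambda_n$, this together with (\ref{pos}) and (\ref{std}) yields
\[
\sum_n\big|\lambda_n^{-k}-\lambda_n[\Omega']^{-k}\big|\le c\big(T_A(\Omega)-T_A(\Omega')\big)\sum_n\lambda_n^{1-k+N/2}.
\]
The last series is bounded by a constant, because $k>N+1$. Adding the same estimate for $\tilde\Omega$ gives the first inequality in (\ref{eigeq}). The second follows from (\ref{dd}). \hfill$\Box$

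\begin{theorem}\label{fun} {\bf (stability of eigenfunctions)}
Let $\lambda=\lambda_n[\Omega]$ and let $\Pi$ be the orthogonal projector of $L^2(U)$ onto the corresponding eigenspace. There exist $c,c'>0$ with the following property: if $\delta_A(\Omega,\tilde\Omega)\le c^{-1}$, then every normalized eigenfunction $\tilde\psi$ corresponding to $\lambda_n[\tilde\Omega]$ satisfies
\begin{equation}\label{funeq}
\|\tilde\psi-\Pi\tilde\psi\|_{W^{1,2}(U)}\le c\,\delta_A(\Omega,\tilde\Omega)^{1/2}\le c'\,\delta_I(\Omega,\tilde\Omega)^{1/(2\theta)}.
\end{equation}
The constants depend only on $N,\theta,U,\lambda$ and the distance of $\lambda$ from the rest of the spectrum.
\end{theorem}
{\em Proof.} Write $\delta=\delta_A(\Omega,\tilde\Omega)$, $\tilde\lambda=\lambda_n[\tilde\Omega]$ and $R=R_A[\Omega]$. For small $\delta$, Theorem~\ref{eig} gives $|\lambda-\tilde\lambda|\le c\delta$. Let $u=\tilde\lambda R\tilde\psi$. Since $\tilde\psi=\tilde\lambda R_A[\tilde\Omega]\tilde\psi$, estimates (\ref{sol}) and (\ref{std}) give $\|\tilde\psi-u\|_{W^{1,2}}\le c\delta^{1/2}$.

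The operator $1-\tilde\lambda R$ commutes with $\Pi$ and has a uniformly bounded inverse on the kernel of $\Pi$. Since $(1-\tilde\lambda R)\tilde\psi=\tilde\psi-u$, we get $\|\tilde\psi-\Pi\tilde\psi\|_{L^2}\le c\delta^{1/2}$. Finally, $u-\Pi\tilde\psi=R(\tilde\lambda\tilde\psi-\lambda\Pi\tilde\psi)$, and $R$ is bounded from $L^2$ to $W^{1,2}$. Hence $\|u-\Pi\tilde\psi\|_{W^{1,2}}\le c\delta^{1/2}$, and (\ref{funeq}) follows. \hfill$\Box$

\section{Applications}\label{sec4}

By Theorems~\ref{eig} and \ref{fun}, every bound for $\delta_A$ is a stability estimate for eigenvalues and eigenfunctions. We now bound $\delta_A$ by geometric quantities. We write $d(x)=\dist(x,\R^N\setminus\Omega)$ and denote balls by ${\mathbb B}(x,r)$.

\subsection{Spectral stability for convex and smooth domains}

Let $\Omega$ be a bounded domain which is convex or of class $C^{1,1}$. The exterior ball condition and the interior gradient estimate show that the torsion function $w=R_I[\Omega]1$ is Lipschitz continuous. So there exists $\Lambda$ such that $|\nabla w|\le\Lambda$ and $w\le\Lambda d$.

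\begin{theorem}\label{smooth}
Let $\Omega$ be as above and let $\kappa>0$. Let $\tilde\Omega\subset U$ be any open set such that
\begin{equation}\label{dens}
|{\mathbb B}(y,r)\setminus\tilde\Omega|\ge\kappa r^N\qquad\mbox{for all }y\in\Omega\setminus\tilde\Omega\mbox{ and }0<r\le d(y).
\end{equation}
Then
\begin{equation}\label{smootheq}
\delta_A(\Omega,\tilde\Omega)\le c\,|\Omega\vartriangle\tilde\Omega|^{1/\theta},
\end{equation}
where $c$ depends only on $\Omega,U,\theta$ and $\kappa$. In particular (\ref{measintro}) holds.
\end{theorem}
{\em Proof.} By (\ref{dd}) it suffices to prove that $\delta_I\le c|\Omega\vartriangle\tilde\Omega|$. Let $\Omega'=\Omega\cap\tilde\Omega$ and $\tilde d(x)=\dist(x,\R^N\setminus\tilde\Omega)$.

The function $\varphi=\min\{w,4\Lambda\tilde d\}$ belongs to $\Wo(\Omega')$ and equals $w$ outside $E=\{4\tilde d<d\}$. If $x\in E$, there is a point $y\notin\tilde\Omega$ with $|x-y|<d(x)/4$. Then ${\mathbb B}(y,d(x)/2)\subset{\mathbb B}(x,d(x))\subset\Omega$. By (\ref{dens}), the set $\Omega\setminus\tilde\Omega$ occupies a fixed proportion of ${\mathbb B}(x,d(x))$. The weak type inequality for the maximal function gives $|E|\le c|\Omega\setminus\tilde\Omega|$. Hence, by (\ref{proj}),
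\[
T_I(\Omega)-T_I(\Omega')\le\int|\nabla(w-\varphi)|^2dx\le25\Lambda^2|E|\le c|\Omega\setminus\tilde\Omega|.
\]

Next let $\tilde w=R_I[\tilde\Omega]1$ and $\eta=(\tilde w-w)_+\in\Wo(\tilde\Omega)$. Since $\tilde w-\eta\in\Wo(\Omega')$, we have $T_I(\tilde\Omega)-T_I(\Omega')\le\|\nabla\eta\|_{L^2}^2$. We use the equation for $\tilde w$, Green's formula for $w$ in $\Omega$, and the $W^{1,1}$ trace inequality in the exterior of $\Omega$. This gives
\begin{align*}
\|\nabla\eta\|_{L^2}^2&=\int\eta\,dx-\int_\Omega\nabla w\cdot\nabla\eta\,dx\le\int_{\R^N\setminus\Omega}\eta\,dx+\Lambda\int_{\partial\Omega}\eta\,dS\\
&\le c\int_{\tilde\Omega\setminus\Omega}(\eta+|\nabla\eta|)\,dx\le c\,|\tilde\Omega\setminus\Omega|^{1/2}\|\nabla\eta\|_{L^2},
\end{align*}
where the last step uses the Poincar\'e inequality in $U$. Thus $T_I(\tilde\Omega)-T_I(\Omega')\le c|\tilde\Omega\setminus\Omega|$. \hfill$\Box$\\

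The same tools give the boundary form of the conjectured Meyers exponent.

\begin{theorem}\label{meyers}
Let $\Omega$ be as above, $m\ge1$, $\theta>1$ and $2<q<2\theta/(\theta-1)$. Then $u=R_A[\Omega]f$ satisfies $\|u/d\|_{L^q(\Omega)}\le c\|f\|_\infty$, where $c$ depends only on $\Omega$, $\theta$ and $q$.
\end{theorem}
{\em Proof.} Assume that $|f|\le1$. We use the notation of Lemma~\ref{lp} with $F=1$ and $\epsilon\le1$. For the weight (\ref{om}), inequalities (\ref{ag}) and (\ref{key}) and Lemma~\ref{lp} give
\[
\Big(\frac1\theta-\theta\Big(1-\frac2q\Big)^2\Big)Q_I(\omega|u|)\le\int G\max\{G,1\}^{q-2}\,d\mu\le c .
\]
The coefficient on the left is positive. The classical Hardy inequality in $\Omega$ then gives $\int_\Omega\omega^2|u|^2d^{-2}dx\le c$. Letting $a\to0$, $b\to\infty$ and $\epsilon\to0$ we obtain $\int_\Omega|u|^qw^{2-q}d^{-2}dx\le c$. It remains to recall that $w\le\Lambda d$. \hfill$\Box$

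\subsection{Spectral stability for continuous and H\"older boundaries}

As in \cite{babula,bala}, we consider perturbations which take place in a cylinder. No assumption is made on the boundary outside it.

\begin{definition}\label{pair}
Let $V=W\times\,]a,b[$, where $W\subset\R^{N-1}$ is bounded and open. For $\rho>0$ let $V_\rho=\{x\in V:\dist(x,\partial V)>\rho\}$. We say that the open sets $\Omega,\tilde\Omega\subset U$ form a $(V,\rho)$-pair if $\Omega\vartriangle\tilde\Omega\subset V_\rho$ and there are continuous functions $g,\tilde g:W\to\,]a,b]$ such that
\[
\Omega\cap V=\{(\bar x,x_N)\in V:x_N<g(\bar x)\},\qquad\tilde\Omega\cap V=\{(\bar x,x_N)\in V:x_N<\tilde g(\bar x)\}.
\]
\end{definition}

\begin{theorem}\label{cont}
Let $m\ge1$. There exists $c>0$ depending only on $N,\theta,U,V,\rho$ such that for every $(V,\rho)$-pair,
\begin{equation}\label{conteq}
\sup_n\big|\lambda_n[\Omega]^{-1}-\lambda_n[\tilde\Omega]^{-1}\big|\le\|R_A[\Omega]-R_A[\tilde\Omega]\|\le c\,\|g-\tilde g\|_\infty^{1/\theta}.
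\end{equation}
If $m=1$, then also $\delta_A(\Omega,\tilde\Omega)\le c\|g-\tilde g\|_\infty^{1/\theta}$.
\end{theorem}
{\em Proof.} The first inequality is the min-max principle. For the rest, let $\Omega'=\Omega\cap\tilde\Omega$ and $s=\|g-\tilde g\|_\infty$. By Theorem~\ref{res} and symmetry it suffices to prove that
\begin{equation}\label{lap}
\|R_I[\Omega]-R_I[\Omega']\|\le cs,
\end{equation}
and we may assume that $s$ is small. We use a deformation of the kind employed in \cite{bulahigh}.

Fix $\chi\in C_c^\infty(V)$ with $0\le\chi\le1$ and $\chi=1$ on $V_\rho$. The map $\Phi(x)=x+s\chi(x)e_N$ is a diffeomorphism of $\R^N$ which preserves $V$ and is the identity outside $V$. It moves points upwards, so it maps the complement of $\Omega$ into itself. If $x\in\Omega\setminus\Omega'$, then $x\in V_\rho$ and $x_N+s\ge\tilde g(\bar x)+s\ge g(\bar x)$, so again $\Phi(x)\notin\Omega$. Thus $\Phi^{-1}(\Omega)\subset\Omega'$.

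Let $F\in L^2(U)$ and $w=R_I[\Omega]F$. Then $w\circ\Phi\in\Wo(\Omega')$ and
\[
\|w\circ\Phi-w\|_{L^2}\le cs\|\nabla w\|_{L^2},\qquad Q_I(w\circ\Phi)\le(1+cs)Q_I(w).
\]
Using $w\circ\Phi$ in (\ref{energy}) we obtain $T_I(\Omega',F)\ge T_I(\Omega,F)-cs\|F\|_{L^2}^2$, which is (\ref{lap}). \hfill$\Box$

\begin{theorem}\label{holder}
Let $0<\gamma\le1$ and $M>0$. Let $\Omega,\tilde\Omega$ be a $(V,\rho)$-pair such that $g$ and $\tilde g$ are $\gamma$-H\"older continuous with constant $M$. Then
\begin{equation}\label{holdeq}
\delta_A(\Omega,\tilde\Omega)\le c\,|\Omega\vartriangle\tilde\Omega|^{\beta},\qquad
\beta=\begin{cases}\dfrac{\gamma}{\theta(\gamma+1)}&\mbox{if }N=2,\\[3mm]\dfrac{\gamma}{\gamma+2\theta}&\mbox{if }N\ge3,\end{cases}
\end{equation}
where $c$ depends only on $N,\theta,U,V,\rho,\gamma,M$.
\end{theorem}
{\em Proof.} Let $\tau=|\Omega\vartriangle\tilde\Omega|=\|g-\tilde g\|_{L^1(W)}$. We may assume that $0<\tau\le1$.

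If $|g-\tilde g|=s>0$ at a point, then that point has distance more than $\rho$ from $\partial W$. By H\"older continuity, $|g-\tilde g|\ge s/2$ on a ball of radius $c^{-1}s^{1/\gamma}$ around it. For $N=2$ this gives $\|g-\tilde g\|_\infty\le c\tau^{\gamma/(\gamma+1)}$, and Theorem~\ref{cont} applies.

Now let $N\ge3$, $\Omega'=\Omega\cap\tilde\Omega$ and $g'=\min\{g,\tilde g\}$. For $0<s\le1$ consider the intermediate open set
\[
\Omega''=\Omega'\cup\{x\in V:x_N<g(\bar x)-s\}.
\]
Theorem~\ref{cont} gives $T_A(\Omega)-T_A(\Omega'')\le cs^{1/\theta}$.

Let $K=\Omega''\setminus\Omega'=\{x\in V:g'(\bar x)\le x_N<g(\bar x)-s\}$, which we may assume to be non-empty. It is contained in $V_\rho$. Put $r=\min\{(s/8M)^{1/\gamma},s/4,\rho\}$, so that $r\ge c^{-1}s^{1/\gamma}$. Every point $x$ with $\dist(x,K)<r$ lies in $V$ and satisfies
\[
g'(\bar x)-\tfrac38s<x_N<g(\bar x)-\tfrac58s .
\]
Hence the set of these points has measure at most $\int_W(g-g')\,d\bar x\le\tau$.

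Let $\omega=(1-\dist(\cdot,K)/r)_+$ and $u=R_A[\Omega'']1$. Then $(1-\omega)u\in\Wo(\Omega')$, as one sees by approximating $u$ by functions in $C_c^\infty(\Omega'')$. By (\ref{proj}), (\ref{ag}) and (\ref{std}),
\[
T_A(\Omega'')-T_A(\Omega')\le Q_A(\omega u)\le c\tau r^{-2}.
\]
Altogether $T_A(\Omega)-T_A(\Omega')\le c(s^{1/\theta}+\tau s^{-2/\gamma})$. We choose $s=\tau^{\theta\gamma/(\gamma+2\theta)}$ and argue in the same way for $\tilde\Omega$. \hfill$\Box$

\subsection{Sharpness of the exponents}

\begin{lemma}\label{lower}
Let $\Omega$ be connected, let $\Omega'\subset\Omega$ be non-empty, and let $\lambda_j=\lambda_j[\Omega]$, $\psi=\psi_1[\Omega]$. Then
\[
\lambda_1[\Omega']-\lambda_1\ge\frac12\Big(1-\frac{\lambda_1}{\lambda_2}\Big)\min_{\varphi\in\Wo(\Omega')}Q_A(\psi-\varphi).
\]
\end{lemma}
{\em Proof.} Write $\psi_1[\Omega']=t\psi+\eta$ with $\eta\perp\psi$. Then
\[
\lambda_1[\Omega']-\lambda_1=Q_A(\eta)-\lambda_1\|\eta\|_{L^2}^2\ge(1-\lambda_1/\lambda_2)Q_A(\eta).
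\]
If $t^2\ge1/2$ we take $\varphi=\psi_1[\Omega']/t$. Otherwise $Q_A(\eta)\ge\lambda_1/2=Q_A(\psi)/2$, and we take $\varphi=0$. \hfill$\Box$\\

We call an exponent sharp if, for every larger exponent, the estimate fails for some admissible matrix $A$ and some family of sets satisfying the hypotheses with fixed parameters.

\begin{theorem}\label{sharp}
Let $N\ge2$ and $\theta\ge1$.

{\rm (i)} The exponent $1/\theta$ is sharp in (\ref{maineq}), (\ref{eigeq}), (\ref{smootheq}) and (\ref{conteq}), and $1/(2\theta)$ is sharp in (\ref{funeq}). For $\theta>1$, Theorem~\ref{meyers} fails at $q=2\theta/(\theta-1)$.

{\rm (ii)} The exponent $\beta$ in (\ref{holdeq}) is sharp if $N=2$, and also if $N\ge3$ and $\theta=1$.

In both cases the eigenvalue estimates already fail for $\lambda_1$ when the exponent is increased.
\end{theorem}
{\em Proof.} Let $l\in\{2,3\}$, $l\le N$. Write $x=(x',y,x_N)$ with $x'\in\R^{l-1}$ and $y\in\R^{N-l}$, and let $r=(|x'|^2+x_N^2)^{1/2}$. Let $\zeta(y)$ be smooth, with $0\le\zeta\le1$, $\zeta=1$ for $|y|\le1/8$ and $\zeta=0$ for $|y|\ge1/4$. (If $N=l$, then $\zeta=1$.) For $H\ge0$ and small $s>0$ put
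\begin{align*}
\Omega&=\{x:\ r<1,\ x_N<H|x'|,\ y\in\,]-1,1[^{N-l}\},\\
\Omega_s&=\{x\in\Omega:\ x_N<(H+1)|x'|^\gamma-s\zeta(y)\}.
\end{align*}
On $\Omega\setminus\Omega_s$ we have $|x'|^\gamma<s$, $|y|<1/4$ and $-s\le x_N<Hs$. So $\Omega,\Omega_s$ form a $(V,\rho)$-pair satisfying the hypotheses of Theorem~\ref{holder}, with parameters independent of $s$, and
\begin{equation}\label{size}
\|g-\tilde g\|_\infty\le s,\qquad|\Omega\setminus\Omega_s|\le cs^{1+(l-1)/\gamma}.
\end{equation}

{\it Step 1.} Let $l=2$. In polar coordinates $(r,\vartheta)$, with $\vartheta=0$ on the negative $x_N$-axis, the cross-section of $\Omega$ is the sector $|\vartheta|<\alpha/2$, where $\alpha=\pi+2\arctan H$. As in the example of Meyers \cite{me}, let $A$ have eigenvalue $\theta$ in the radial direction and $1/\theta$ in the angular direction. In the directions $y$ we take the eigenvalue $1$. Up to normalization, the first eigenfunction is
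\[
\psi=J_\nu(jr)\cos\frac{\pi\vartheta}{\alpha}\prod_i\cos\frac{\pi y_i}{2},\qquad\nu=\frac{\pi}{\alpha\theta},
\]
where $j$ is the first positive zero of the Bessel function $J_\nu$.

Let $\varphi\in C_c^\infty(\Omega_s)$. For $r<s$ and $|y|\le1/8$, the function $\psi-\varphi$ is at least $c^{-1}r^\nu$ at $\vartheta=0$ and vanishes at $\vartheta=\alpha/2$. Applying the Cauchy--Schwarz inequality on each arc and integrating, we find $Q_A(\psi-\varphi)\ge c^{-1}\int_0^sr^{2\nu-1}dr$. By density and Lemma~\ref{lower},
\begin{equation}\label{low2}
\min_{\varphi\in\Wo(\Omega_s)}Q_A(\psi-\varphi)\ge c^{-1}s^{2\nu},\qquad\lambda_1[\Omega_s]-\lambda_1[\Omega]\ge c^{-1}s^{2\nu}.
\end{equation}

Take first $H=0$ and $\gamma=1$. Then $\Omega$ is convex and $\nu=1/\theta$. Condition (\ref{dens}) holds uniformly, since each point of $\Omega\setminus\Omega_s$ is the vertex of a fixed cone lying outside $\Omega_s$. By (\ref{size}) and the proof of Theorem~\ref{smooth},
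\[
\delta_I(\Omega,\Omega_s)\le c|\Omega\setminus\Omega_s|\le cs^2 .
\]
On the other hand, (\ref{low2}) and Theorem~\ref{eig} give $\delta_A(\Omega,\Omega_s)\ge c^{-1}s^{2/\theta}$. This proves the claim for (\ref{maineq}) with $f=1$, for (\ref{eigeq}) and for (\ref{smootheq}). For (\ref{funeq}) we use the first inequality in (\ref{low2}), noting that $\Pi\tilde\psi=t\psi$ with $|t|\to1$. Moreover, near $r=0$ and for $|y|\le1/8$ the quotient $\psi/d$ is comparable to $r^{1/\theta-1}$, which is not in $L^q$ for $q=2\theta/(\theta-1)$.

Next, $2\nu\to1/\theta$ as $H\to\infty$. So (\ref{size}) and (\ref{low2}) prove the claim for (\ref{conteq}) and, when $N=2$, for (\ref{holdeq}).

{\it Step 2.} Let $l=3$, $A=I$ and $H>0$. Up to normalization, the first eigenfunction is now
\[
\psi=r^{-1/2}J_{\nu+1/2}(jr)\,Y\,\prod_i\cos\frac{\pi y_i}{2},
\]
where $j$ is the first positive zero of $J_{\nu+1/2}$. Here $Y>0$ is the first Dirichlet eigenfunction of the cap $\{x_N<H|x'|\}$ of the unit sphere of $\R^3$, and $\nu(\nu+1)$ is its eigenvalue. Points of the sphere have zero capacity, so $\nu\to0$ as $H\to\infty$.

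Let $\varphi\in C_c^\infty(\Omega_s)$, and fix $x_N\in\,]-s/2,-s/4[$ and $|y|\le1/8$. As a function of $x'\in\R^2$, the difference $\psi-\varphi$ vanishes for $|x'|\ge1$. On the disc $(H+1)|x'|^\gamma\le s/2$ it equals $\psi$ and is at least $c^{-1}s^\nu$. By the formula for the capacity of an annulus, its Dirichlet integral is at least $c^{-1}s^{2\nu}/\log(1/s)$. Integrating in $x_N$ and $y$ and using Lemma~\ref{lower} we obtain
\[
\lambda_1[\Omega_s]-\lambda_1[\Omega]\ge c^{-1}\frac{s^{1+2\nu}}{\log(1/s)} .
\]
Since $|\Omega\setminus\Omega_s|\le cs^{1+2/\gamma}$ and $\nu$ can be taken arbitrarily small, no exponent larger than $\gamma/(\gamma+2)$ is possible. \hfill$\Box$

\end{document}
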